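\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\conv}{conv}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

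\title{Takagi interpolation with $\CC$-convex constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 30E05; Secondary 30E25, 32F17, 47A57, 47B35.}
\keywords{Generalized Schur class, Takagi problem, meromorphic approximation,
$\CC$-convex set, winding number, Pick matrix}

\begin{abstract}
The ball that contains the boundary values of a vector valued generalized Schur
function is replaced by an arbitrary compact family of $\CC$-convex sets. This
covers all convex sets and all Jordan domains. The least number of poles of a
meromorphic function that meets such a constraint is shown to equal a
topological index, which takes the place of the number of negative eigenvalues
of the Pick matrix. Under mild extra assumptions, the uniqueness theorem of
Adamyan, Arov and Kre\u{\i}n and the gap in the pole numbers of singular
problems are extended to this setting. For $p\times q$ matrix valued functions
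with $p,q\ge2$ a rigidity theorem is obtained instead: up to constant factors on
the left and right, the operator norm is the only norm for which the number of
poles is governed by Pick operators.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how many poles a meromorphic function
in the open unit disc $\DD$ must have if its boundary values are confined to
prescribed sets that need not be balls.

Let $H^{p\times q}_{\kappa,\infty}$ be the class of $p\times q$ matrix valued
functions $f$ that are meromorphic in $\DD$, are bounded near the unit circle
$\TT$, and have pole multiplicity $M_\pi(f)\le\kappa$ in $\DD$. If $q=1$, then
$M_\pi(f)$ is the least degree of a nonzero scalar polynomial $\beta$ for which
$\beta f$ is holomorphic; such a $\beta$ is called a {\it denominator} of $f$.
The {\it generalized Schur class} $\cS_\kappa^{p\times q}$ consists of the
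functions with $M_\pi(f)=\kappa$ and contractive boundary values.

Interpolation in these classes goes back to Takagi \cite{T}. It was developed in
\cite{AAK}, \cite{BH}, \cite{BGR} and in the paper \cite{DD} of Derkach and Dym,
which is our starting point. In its Takagi--Sarason form
\cite[Subsection 5.6]{DD}, the bitangential problem asks for a function $f$ with
$\kappa$ poles such that $k+b_1fb_2$ is contractive on $\TT$, where $k$, $b_1$
and $b_2$ encode the data. Thus $f(t)$ must lie in a matrix ball that depends on
$t\in\TT$. The least possible $\kappa$ is the number $\nu_-(P)$ of negative
eigenvalues of the Pick matrix $P$. This theory rests on the Hermitian form that
defines the ball. We shall show that for vector valued functions its main
conclusions require neither a Hermitian form nor convexity.

We write $\cA$ for the disc algebra, $H^r$ for the Hardy spaces, $H^r_0$ for
their subspaces of functions that vanish at $0$, and $\int$ for the mean over
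$\TT$. The same symbols are used for vector and matrix valued functions. The
Euclidean norm is denoted by $|\cdot|$, and
\[
\wh z=\begin{bmatrix}1\\ z\end{bmatrix}\in\CC^{p+1}\quad\text{for } z\in\CC^p .
\]

A compact set $E\subset\CC^p$ is {\it $\CC$-convex} if, for every complex line
$l$, both $l\cap E$ and $(l\cup\{\infty\})\setminus E$ are connected
(see \cite{APS}). Convex sets are $\CC$-convex. If $p=1$, the condition means
only that $E$ and its complement are connected. A set
$K\subset\TT\times\CC^p$ will be called {\it admissible} if:
\begin{enumerate}
\item[(A1)] $K$ is compact.
\item[(A2)] Every fiber $K_t=\{z:(t,z)\in K\}$ is nonempty and $\CC$-convex.
\end{enumerate}
No smoothness is assumed, and the fibers may have empty interior. Let
\[
\cS_\kappa(K)=\{f\in H^{p\times1}_{\kappa,\infty}:\ M_\pi(f)=\kappa
\text{ and } f(t)\in K_t \text{ a.e. on }\TT\}.
\]
The members of these classes are called {\it selections} of $K$. If every fiber
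is the unit ball, then $\cS_\kappa(K)=\cS_\kappa^{p\times 1}$. Tangential
interpolation conditions $s=k+bf$ are absorbed into $K$ by an affine change of
variable in each fiber.

A continuous function $\xi:\TT\to\CC^{1\times(p+1)}$ is called a {\it row}. It
{\it separates} $K$ if $\xi(t)\wh z\ne0$ for all $(t,z)\in K$. There is then a
unique integer $k=\wind_K\xi$ such that $t^{-k}\xi(t)\wh z$ has a continuous
logarithm on $K$ (Lemma \ref{lem:wind}). The {\it index} of $K$ is
\begin{equation}\label{eq:index}
\nu(K)=\sup\{-\wind_K\xi:\ \xi\text{ is a polynomial row that separates }K\}.
\end{equation}
The row $[1\ \ 0]$ shows that $0\le\nu(K)\le\infty$. By the argument principle,
a selection has at least $\nu(K)$ poles. Our main result is that there is no
other obstruction. In its statement, $T_W[z]$ is the vector $w$ for which
$\wh w$ is proportional to $W\wh z$.

\begin{thm}\label{thm:1}
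Let $K$ be admissible and let $\nu=\nu(K)$. Then $\cS_\kappa(K)=\emptyset$ for
$\kappa<\nu$. If $\nu<\infty$, then:
\begin{enumerate}
\item[\rm(I)] $\cS_\nu(K)\ne\emptyset$.
\item[\rm(II)] There are a polynomial matrix $W$ with $\det W=1$ and an
admissible set $K'$ with $\nu(K')=0$ such that
$\cS_\kappa(K)=T_W[\cS_{\kappa-\nu}(K')]$ for every $\kappa\ge\nu$.
\end{enumerate}
\end{thm}
\begin{proof}
See Subsection \ref{sub:thm1}.
\end{proof}

The next theorem gives all the attainable numbers of poles. It includes the
counterpart of a singular Pick matrix. Let $\rho$ be a continuous real function
on $\TT\times\CC^p$, let $K^\sigma=\{\rho\le\sigma\}$, and consider the
following assumptions:
\begin{enumerate}
\item[(B1)] $K^\sigma$ is admissible for every $\sigma$ in some interval
$(-\sigma_*,0]$.
\item[(B2)] There is a $\CC^p$-valued polynomial $X(\lam,z)$ in $\lam$,
$\lam^{-1}$ and $z$ such that $\rho(t,z+\eps X(t,z))<0$ on $K^0$ for all
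sufficiently small $\eps>0$.
\item[(B3)] For every $t$, a complex hyperplane that misses
$\{z:\rho(t,z)<0\}$ has at most one point in common with $K^0_t$.
\end{enumerate}
Given (B1), assumption (B2) holds if $\rho$ is convex in $z$, and also if $p=1$
and $\rho$ is a $C^1$ defining function (Lemma \ref{lem:B2}). Assumption (B3)
holds for strictly convex fibers with interior $\{\rho(t,\cdot)<0\}$, and it is
automatic if $p=1$.

\begin{thm}\label{thm:2}
Let {\rm(B1)} and {\rm(B2)} hold, and let
\[
\kappa_0=\nu(K^0),\qquad \kappa_1=\min_{-\sigma_*<\sigma<0}\nu(K^\sigma).
\]
Then $\kappa_0\le\kappa_1<\infty$ and:
\begin{enumerate}
\item[\rm(I)] For every $\kappa\ge\kappa_1$ the class $\cS_\kappa(K^0)$ contains
a function whose poles avoid any given finite set.
\item[\rm(II)] If $f\in\cS_\kappa(K^0)$ and $\kappa<\kappa_1$, then
$\rho(t,f(t))=0$ a.e. on $\TT$.
\item[\rm(III)] If {\rm(B3)} holds too, then $K^0$ has at most one selection
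with fewer than $\kappa_1$ poles, and
\[
\cS_\kappa(K^0)\ne\emptyset\iff \kappa=\kappa_0\ \text{ or }\ \kappa\ge\kappa_1 .
\]
\end{enumerate}
\end{thm}
\begin{proof}
See Subsection \ref{sub:thm2}.
\end{proof}

For interpolation with values in a disc, the gap in (III) is due to Woracek
\cite{Wor}; there $\kappa_1-\kappa_0=\dim\ker P$. Theorems \ref{thm:1} and
\ref{thm:2} yield the Adamyan--Arov--Kre\u{\i}n theorem for general performance
functions (Corollary \ref{cor:AAK}). They also settle the Takagi--Nudelman
problem for $C^1$ Jordan domains (Corollary \ref{cor:TN}). A Riemann map does not
reduce the latter problem to the disc, because a function with poles takes values
outside the domain.

Theorem \ref{thm:1} applies to $p\times q$ matrix valued functions if poles are
counted by the degree of a common scalar denominator. If they are counted by
$M_\pi$, the situation is different. Let $E$ be the closed unit ball of a complex
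norm $\|\cdot\|$ on $\CC^{p\times q}$. A {\it weighted $E$-ball} is a set $K$
with fibers
\begin{equation}\label{eq:ball}
K_t=\varphi(t)+A(t)EB(t),
\end{equation}
where $\varphi$, $A$, $B$ are continuous and $A$, $B$ are invertible. Let
$\kappa(K)$ be the least value of $M_\pi(f)$ over its selections. If $\|\cdot\|$
is the operator norm $\|\cdot\|_{op}$, we call $K$ a {\it matrix ball}. A matrix
ball has a Pick operator $P(K)$, and $\kappa(K)=\nu_-(P(K))$; see Subsection
\ref{sub:known}.

\begin{thm}\label{thm:3}
The formula
\begin{equation}\label{eq:pick}
\kappa(K)=\sup\{\nu_-(P(K')):\ K'\text{ is a matrix ball and }K'\supseteq K\}
\end{equation}
holds for every weighted $E$-ball $K$ if and only if either
\begin{enumerate}
\item[\rm(a)] $\min\{p,q\}=1$, or
\item[\rm(b)] $\|Z\|=\|A_0ZB_0\|_{op}$ for some constant invertible matrices
$A_0$ and $B_0$.
\end{enumerate}
\end{thm}
\begin{proof}
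See Subsection \ref{sub:thm3}.
\end{proof}

The closest earlier work on noncircular constraints concerns functions without
poles. Holomorphic selections and the associated polynomial hulls were studied in
\cite{AW} for convex fibers, by Forstneri\v c \cite{F}, S\l odkowski \cite{Sl}
and Helton and Marshall \cite{HM} for planar fibers, and by Whittlesey \cite{Wh}
for smooth strictly linearly convex fibers. Uniqueness of the optimal holomorphic
function is proved in \cite{HM} and \cite{Wh} for smooth data. For intersections
of matrix balls see \cite{DH}.

When poles are allowed, the case of Theorem \ref{thm:1} in which $p=1$ and every
fiber is a point is Globevnik's test for meromorphic extendibility \cite{G}; see
also \cite{RY}. Two related ideas for convex constraints are known in control
theory: the duality between robust stabilization and unstable cancellations
(\cite{Gl}, \cite{RM}, \cite{GR}), and the convexification of denominators by
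positive trigonometric polynomials \cite{SMD}. The extension of \cite{AAK} in
\cite{BS} changes the norm of the function space and keeps the modulus in the
range. We do not know of an earlier pole count for nonconvex fibers, or of an
earlier form of Theorem \ref{thm:3}.

Section 2 collects the facts that are quoted from the literature and the basic
properties of winding numbers. Section 3 treats planar constraints. Theorem
\ref{thm:1} is proved in Section 4 by a Hahn--Banach type argument for modules of
rows, in which the results of Section 3 replace convexity. Singular problems are
the subject of Section 5, and matrix norms are classified in Section 6.

\section{Preliminaries}

\subsection{Known results}\label{sub:known}
A nonempty compact $\CC$-convex set $E\subset\CC^p$ is connected and has the
following two properties \cite[Section 2.3]{APS}:
\begin{enumerate}
\item[(F1)] Every point outside $E$ lies on a complex hyperplane that misses $E$.
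\item[(F2)] If $\eta_0$, $\eta$ are constant rows and $\eta_0\wh z\ne0$ on $E$,
then $\{\eta\wh z/\eta_0\wh z: z\in E\}$ is a $\CC$-convex subset of $\CC$.
\end{enumerate}

We also need the solution of the nonlinear Riemann--Hilbert problem, which is due
to \v Snirel'man \cite{Sn} and Forstneri\v c \cite{F}. Smooth means $C^\infty$.

\begin{thm}\label{thm:RH}
Let $\Gamma_t$, $t\in\TT$, be a smooth family of smooth Jordan curves that
surround $0$. For each $w\in\Gamma_1$ there is exactly one $f\in\cA$ without
zeros in $\overline\DD$ such that $f(1)=w$ and $f(t)\in\Gamma_t$ for all $t$. If
the curves and $w$ depend smoothly on finitely many real parameters, then
$f\in\cA$ depends on them continuously.
\end{thm}

Finally, let $K$ be a matrix ball \eqref{eq:ball}. Choose $A_o$ and $B_o$,
invertible in $H^\infty$, with $A_oA_o^*=AA^*$ and $B_o^*B_o=B^*B$ on $\TT$. Let
$H$ be the Hankel operator with symbol $A_o^{-1}\varphi B_o^{-1}$ and put
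$P(K)=I-H^*H$. The matrix version of the Adamyan--Arov--Kre\u{\i}n theorem
(\cite{BH}, \cite[Chapter 4]{P}) states that $\kappa(K)=\nu_-(P(K))$.

\subsection{Winding numbers}
In the rest of this section $K$ is admissible. Spaces of rows always carry the
supremum norm on $\TT$.

\begin{lem}\label{lem:wind}
If $\xi$ separates $K$, then there is a unique integer $k$ such that
$t^{-k}\xi(t)\wh z$ has a continuous logarithm on $K$. This logarithm extends to
a neighborhood of $K$.
\end{lem}
\begin{proof}
Suppose that a continuous function $F$ equals $e^g$ on a compact set. Extend $g$
continuously. Then $Fe^{-g}$ is close to $1$ near that set, and so $F$ has a
logarithm on a neighborhood of it.

By (F2), $F(t,z)=\xi(t)\wh z$ maps each fiber onto a compact set that does not
separate $0$ from $\infty$. Hence $F$ has a logarithm on each fiber, and
therefore on the part of $K$ over each short arc. The fibers are connected, so
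two such logarithms differ by a locally constant function of $t$. Continuation
around $\TT$ produces an increment $2\pi ik$, and this $k$ is as required. It is
unique, because a logarithm of $t^j$ on $K$ is constant on the fibers and
descends to $\TT$, which forces $j=0$.
\end{proof}

It follows that the separating rows form an open set on which $\wind_K$ is
locally constant. Moreover, $\wind_K(c\xi)=\wind c+\wind_K\xi$ for continuous
$c:\TT\to\CC\setminus\{0\}$, and $\wind_K\xi$ does not change when $K$ is
replaced by an admissible subset. In particular, rows from $\cA$ may be allowed
in \eqref{eq:index}.

\begin{lem}\label{lem:count}
Let $f\in\cS_\kappa(K)$ and let $\xi\in\cA$ separate $K$. Then $\xi\wh f$ is
bounded away from zero near $\TT$, and the number of its zeros minus the number
of its poles in $\DD$ is $\wind_K\xi$. In particular, $\kappa\ge\nu(K)$.
\end{lem}
\begin{proof}
Put $F=\xi\wh f$, $k=\wind_K\xi$ and $L=\{(t,\xi(t)\wh z):(t,z)\in K\}$. The set
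$L$ is admissible by (F2). By Lemma \ref{lem:wind}, $t^{-k}w$ has a logarithm
near $L$; the integer is again $k$, since a logarithm on $L$ pulls back to $K$.

Let $\lam_j\to t_0\in\TT$ and $F(\lam_j)\to w$. If $Q$ is a polynomial, then
$Q(F)$ becomes bounded and holomorphic after multiplication by a finite Blaschke
product. The Poisson formula and the compactness of $L$ give
$|Q(w)|\le\max_{L_{t_0}}|Q|$. Since $L_{t_0}$ has connected complement,
$w\in L_{t_0}$. Thus the graph of $t\mapsto F(rt)$ lies in any given neighborhood
of $L$ when $r$ is close to $1$. It remains to apply the argument principle on
$r\TT$.
\end{proof}

\begin{lem}\label{lem:section}
Every open neighborhood $O$ of $K$ contains the graph of a Laurent polynomial
that passes through any given point of $K$.
\end{lem}
\begin{proof}
Divide $\TT$ into arcs $I_j=[t_{j-1},t_j]$ so short that there are connected open
sets $O_j$ with $I_j\times O_j\subset O$ and $K_t\subset O_j$ for $t\in I_j$.
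Choose $z_j\in K_{t_j}$ and join $z_{j-1}$ to $z_j$ in $O_j$. The given point may
be included among the $(t_j,z_j)$. Approximate the resulting continuous function
by a Laurent polynomial and add a small constant.
\end{proof}

\begin{lem}\label{lem:peak}
Let $\xi^0\in\cA$ separate $K$, and let $\eta$ be a constant row with
$\eta\wh z\ne0$ on $K_{t_0}$. Then there is a separating row $\xi\in\cA$ with
$\xi(t_0)=\eta$ and $\wind_K\xi=\wind_K\xi^0$.
\end{lem}
\begin{proof}
Let $U$ be the open set of constant rows that do not vanish on $K_{t_0}$, and put
$\eta_0=\xi^0(t_0)$. By (F2), the set of $w\in\CC$ with $\eta-w\eta_0\in U$ is
connected and contains $0$ and all large $w$. Since $U$ is invariant under
nonzero scalars, $\eta$ can be joined to $\eta_0$ in $U$. Choose a polynomial
$\gamma$ with $\gamma(0)=\eta_0$, $\gamma(1)=\eta$ and $\gamma([0,1])\subset U$.

Let $\chi$ map $\DD$ conformally onto a thin ellipse in the $\eps$-neighborhood
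of $[0,1]$, with $\chi(0)=0$ and $\chi(1)=1$. For large $N$ the function
$\psi(\lam)=\chi(2^{-N}(1+\bar t_0\lam)^N)$ satisfies $|\psi(t)|<\eps$ whenever
$|t-t_0|\ge\eps$. Consider the rows
\[
\xi^0+\gamma(s\psi)-\gamma(0),\qquad 0\le s\le1 .
\]
They are close to $\gamma([0,1])$ for $|t-t_0|<\eps$ and close to $\xi^0$
elsewhere. Hence they all separate $K$ if $\eps$ is small. Take $s=1$.
\end{proof}

\section{Planar constraints}

In this section $L\subset\TT\times\CC$ is an admissible set with $\nu(L)=0$, and
$\cE(L)$ is the set of polynomial rows $[a\ \ b]$ that separate $L$ with winding
number $0$.

Every neighborhood of $L$ contains a smooth family of closed Jordan domains
$\overline{\Delta}_t$ with $L_t\subset\Delta_t$. Indeed, each fiber has
arbitrarily small smooth Jordan neighborhoods, and each of them serves over a
whole arc. Cover $\TT$ by finitely many such arcs. At a junction $t_j$ of two
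arcs, choose a third Jordan neighborhood of $L_{t_j}$ that is compactly contained
in both domains. Over a short arc about $t_j$, shrink the first domain to the
third and then expand it to the second. We recall that the normalized Riemann
maps of a smooth family depend smoothly on $t$.

The first lemma is a form of the scalar results in \cite{HM} and \cite{Sl}. A
proof is included for completeness.

\begin{lem}\label{lem:center}
If $\Delta_t\supset L_t$ is a smooth family of Jordan domains, then there is a
polynomial $f_0$ with $f_0(t)\in\Delta_t$ for all $t\in\TT$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:section} there is a least integer $N\ge0$ for which some
$f_0\in\cA$ satisfies $f_0(t)\in t^N\Delta_t$ on $\TT$. We may take $f_0$ to be a
polynomial. Suppose that $N\ge1$. Then no such function vanishes at $0$.

Let $\Gamma^r_t$ be the image of $r\TT$ under the interior Riemann map of
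$t^N\Delta_t$ with center $f_0(t)$ if $0<r\le1$, and under its exterior Riemann
map if $r\ge1$. Each $w\ne f_0(1)$ lies on exactly one curve $\Gamma^r_1$.
Theorem \ref{thm:RH} gives $f_w\in\cA$ such that $f_w(1)=w$,
$f_w(t)\in\Gamma_t^r$, and $f_w-f_0$ has no zeros. If we assign $f_0$ to the
point $w=f_0(1)$, the map $w\mapsto f_w$ is continuous on $\CC$.

Let $r$ be large and let $w$ run around $\Gamma_1^r$. Then
$f_w(\lam)-f_0(\lam)$ winds once around $0$ for $\lam=1$, and hence also for
$\lam=0$. Moreover, $|f_w(0)-f_0(0)|>|f_0(0)|$ by the minimum modulus principle.
Thus $f_w(0)$ winds once around $0$, and so $f_w(0)=0$ for some $w\in\CC$. By the
minimality of $N$, this $w$ belongs to a curve with $r\ge1$.

The row $[-f_w/\lam\ \ \lam^{N-1}]$ belongs to $\cA$, and its value at $(t,z)$ is
$t^{-1}(t^Nz-f_w(t))$. For $r'<1$ close to $1$, the closed domains bounded by
$t^{-N}\Gamma^{r'}_t$ contain both $L$ and the graph of $t^{-N}f_0$, and the row
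separates them. On that graph its winding number is $-1+\wind(f_0-f_w)=-1$. This
contradicts $\nu(L)=0$.
\end{proof}

\begin{proposition}\label{prop:planar}
The set $\cE(L)$ is path connected, and every loop in it is freely homotopic to a
loop of constant rows $[c\ \ 0]$.
\end{proposition}
\begin{proof}
Consider a point or a loop $[a\ \ b]$ in $\cE(L)$; the loop parameter is
suppressed. It suffices to deform it into the rows $[c\ \ 0]$, $c\neq0$. We may
assume that the loop is smooth and of bounded degree. Choose $\Delta_t$ so that
$a(t)+b(t)z\ne0$ on $\overline\Delta_t$ along the whole loop, and take $f_0$ from
Lemma \ref{lem:center}. The polynomial $e=a+bf_0$ has winding number $0$, so it
has no zeros in $\overline\DD$. With $\zeta=-b/e$,
\[
a+bz=e\,\bigl(1-\zeta(z-f_0)\bigr).
\]
For an arbitrary $\zeta\in\cA$, the right hand side has no zeros on
$\overline\Delta_t$ exactly when $\zeta(t)$ lies in the Jordan domain
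\[
\Delta'_t=\{0\}\cup\{(z-f_0(t))^{-1}: z\notin\overline\Delta_t\}.
\]
We contract $\zeta$ to $0$ subject to this condition.

Let $R_t:\DD\to\Delta_t'$ be the Riemann map with $R_t(0)=0$ and $R_t'(0)>0$, and
put $w(t)=R_t^{-1}(\zeta(t))$. The function $R_t(uw)/R_t(w)$ extends
holomorphically across $w=0$, where it equals $u$. Therefore
\[
\Gamma_{t,s}=\{R_t(uw(t))/R_t(w(t)):\ |u|=s\},\qquad 0<s\le1,
\]
is a smooth family of Jordan curves around $0$. Let $\mu_s\in\cA$ be the solution
given by Theorem \ref{thm:RH} whose value at $t=1$ corresponds to $u=s$. By
uniqueness $\mu_1=1$. Also,
$\mu_s(t)\zeta(t)\in R_t(s\overline\DD)\subset\Delta_t'$. For small $s$ these
values lie in a disc about $0$ that is contained in every $\Delta_t'$, and the
contraction is completed linearly.

We have reached the rows $[e\ \ 0]$, which $e(s\lam)$ deforms to $[e(0)\ \ 0]$.
All steps are continuous in the loop parameter. The homotopy runs through
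separating rows from $\cA$. Replace it by a Fej\'er mean of high order and attach
a short linear segment at the start. This gives a homotopy in $\cE(L)$.
\end{proof}

\section{The least number of poles}

In this section $K$ is admissible and $\nu=\nu(K)<\infty$. A separating row is
called {\it extremal} if its winding number is $-\nu$. Let $\cV$ be the set of
all continuous separating rows with winding number less than $-\nu$. It is open
and nonempty, and it contains no polynomial row. A {\it module} is a linear space
of Laurent polynomial rows that is invariant under multiplication by $\lam$.

\subsection{Extremal rows}
The following argument is modelled on the proof of (F1) for finite dimensional
sets, cf.\ \cite{APS}. Modules with two generators play the part of lines.

\begin{proposition}\label{prop:hopf}
Let $\cL$ be a module that misses $\cV$, and let $\cE$ be the set of extremal
rows in $\cL$. Let $r:\cL\to\CC^2$ be a continuous linear map such that
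$r(a\xi)=a(0)r(\xi)$ for all polynomials $a$. Then
$r(\cE)\ne\CC^2\setminus\{0\}$.
\end{proposition}
\begin{proof}
Suppose that $r(\cE)=\CC^2\setminus\{0\}$. The set $\cE$ is open in $\cL$. Fix
$z_1\in K_1$. The functional $\ell(\xi)=\xi(1)\wh z_1$ has no zeros on $\cE$. We
shall show that it has a continuous logarithm on $\cE$. This is impossible, since
$\cE$ contains the loops $e^{i\theta}\xi$.

1) We first show that each fiber $\cE_v=\cE\cap r^{-1}(v)$ is path connected and
carries a continuous logarithm of $\ell$. Fix $\xi^0\in\cE_v$. For
$\xi\in\cE_v$ the set
\[
L^\xi=\{(t,\ \xi(t)\wh z/\xi^0(t)\wh z):(t,z)\in K\}
\]
is admissible by (F2). A polynomial row $[a\ \ b]$ separates $L^\xi$ if and only
if $a\xi^0+b\xi$ separates $K$, and then
\[
\wind_K(a\xi^0+b\xi)=-\nu+\wind_{L^\xi}[a\ \ b].
\]
Since $\cL$ misses $\cV$, we get $\nu(L^\xi)=0$. Also,
$[a\ \ b]\in\cE(L^\xi)$ if and only if $a\xi^0+b\xi\in\cE$. In that case
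$a(0)+b(0)\ne0$, because $r(a\xi^0+b\xi)=(a(0)+b(0))v$. Thus
\[
[a\ \ b]\mapsto\frac{a\xi^0+b\xi}{a(0)+b(0)}
\]
maps $\cE(L^\xi)$ continuously into $\cE_v$. It sends $[0\ \ 1]$ to $\xi$ and
every constant row $[c\ \ 0]$ to $\xi^0$.

By Proposition \ref{prop:planar}, there is a path from $[1\ \ 0]$ to $[0\ \ 1]$
in $\cE(L^\xi)$. Its image joins $\xi^0$ to $\xi$ in $\cE_v$. By the same
proposition, the increment of $\log\ell$ along the image does not depend on the
path chosen in $\cE(L^\xi)$. A path that serves for $\xi$ also serves for all
nearby points of $\cE_v$. Hence the increment is continuous in $\xi$, and it
defines the required logarithm.

2) Let $\Lambda_v$ be the set of continuous logarithms of $\ell$ on $\cE_v$. Any
two of them differ by a constant in $2\pi i\mathbb Z$. Let $R$ be a linear right
inverse of $r$. For $\xi\in\cE_v$ and small $\delta$, the set
\[
\{\xi+Rw+\mu:\ |w|<\delta,\ \mu\in\ker r,\ \|\mu\|_\infty<\delta\}
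\]
is a convex neighborhood of $\xi$ in $\cE$ that meets the fibers in convex sets.
Each logarithm of $\ell$ on it determines an element of $\Lambda_{v+w}$ for every
$|w|<\delta$.

Suppose that two such families, based at $\xi$ and $\xi'$ in $\cE_v$, agree at
$v$. Then they agree near $v$, as is seen by translating by $Rw$ a path from
$\xi$ to $\xi'$ in $\cE_v$. These families therefore make the disjoint union of
the sets $\Lambda_v$ into a covering space of $\CC^2\setminus\{0\}$. The base is
simply connected, so the covering has a section. A section is a continuous
logarithm of $\ell$ on $\cE$.
\end{proof}

\begin{proposition}\label{prop:u}
There is a holomorphic function $u:\DD\to\CC^{p+1}\setminus\{0\}$ such that
$\xi u$ has no zeros in $\DD$ for every extremal row $\xi\in\cA$.
\end{proposition}
\begin{proof}
By Zorn's lemma, there is a module $\cM$ that is maximal among those that contain
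the polynomial rows and miss $\cV$. Its closure in the space of continuous rows
also misses $\cV$. Hence its annihilator $\cN$ is nonzero. By the F.\ and M.\
Riesz theorem,
\[
\cN=\Bigl\{x\in H^1_0:\ \int\xi x=0\text{ for all }\xi\in\cM\Bigr\}.
\]
Since $\cM$ is a module, $\xi x\in H^1_0$ for all $\xi\in\cM$ and $x\in\cN$.

1) We claim that any two columns $x,x'\in\cN$ are proportional at every point of
$\DD$. Suppose not, and put $Y=[x\ \ x']$. Choose $\xi_1,\xi_2\in\cM$ so that
\[
\det\begin{bmatrix}\xi_1Y\\ \xi_2Y\end{bmatrix}
\]
is not identically zero and vanishes at $0$ to the least possible order. For
$\xi\in\cM$ write $\xi Y=c_1\xi_1Y+c_2\xi_2Y$. By Cramer's rule and minimality,
$c_1$ and $c_2$ are holomorphic at $0$. Put $r(\xi)=(c_1(0),c_2(0))$. Then
$r(a\xi)=a(0)r(\xi)$. The map $r$ is continuous, since it is a fixed linear
function of finitely many Fourier coefficients of $\xi Y$.

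Consider the module $\cL=\CC\xi_1+\CC\xi_2+\lam\cM\subseteq\cM$. The kernel of
$r$ in $\cL$ is $\lam\cM$. It contains no extremal row $\xi$, for otherwise
$\xi/\lam\in\cM\cap\cV$.

On the other hand, let $v=(v_1,v_2)\ne0$ and
$\eta=(v_1\xi_1+v_2\xi_2)/\lam$. Then $\eta\notin\cM$, because $r(\lam\eta)=v$.
Thus $\cM+\CC\eta$ is a strictly larger module, and so it meets $\cV$. After
scaling, $\eta+\mu\in\cV$ for some $\mu\in\cM$. The row $\lam(\eta+\mu)$ belongs
to $\cL$, and its winding number is at most $-\nu$. It is therefore extremal, and
$r$ maps it to $v$. This contradicts Proposition \ref{prop:hopf} and proves the
claim.

2) Let $u$ be obtained from a nonzero element of $\cN$ by dividing out the common
zeros of its entries. By 1), each $x\in\cN$ has the form $cu$, where $c$ is a
scalar holomorphic function with $c(0)=0$.

Let $\xi\in\cA$ be extremal and suppose that $\xi(\omega)u(\omega)=0$ for some
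$\omega\in\DD$. The row $\eta=\xi/(\lam-\omega)$ belongs to $\cV$. For every
$x=cu\in\cN$, the function $\eta x=c\,\xi u/(\lam-\omega)$ belongs to $H^1_0$,
and so $\int\eta x=0$. By the Hahn--Banach theorem $\eta$ lies in the closure of
$\cM$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}\label{sub:thm1}
The first assertion is contained in Lemma \ref{lem:count}. Let $\nu<\infty$.

(I) Take $u$ from Proposition \ref{prop:u}. Let $\lam_j\to t_0\in\TT$ and suppose
that $v_j=u(\lam_j)/|u(\lam_j)|$ tends to $v$. We claim that $v$ is a multiple of
$\wh z$ for some $z\in K_{t_0}$.

If not, there is a constant row $\eta$ with $\eta v=0$ that does not vanish on
$K_{t_0}$. This follows from (F1) when the first entry of $v$ is nonzero;
otherwise take $\eta=[1\ \ 0]$. Lemma \ref{lem:peak} supplies an extremal row
$\xi\in\cA$ with $\xi(t_0)=\eta$. The rows
\[
\xi_j=\xi-(\xi(\lam_j)v_j)\,v_j^*
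\]
tend to $\xi$ uniformly, so they are extremal for large $j$. But
$\xi_j(\lam_j)u(\lam_j)=0$, contrary to the choice of $u$.

By the claim, the first entry $u_0$ of $u$ has no zeros near $\TT$. The function
$f$ defined by $\wh f=u/u_0$ is bounded near $\TT$, and its cluster values at $t$
lie in $K_t$. Thus $f\in\cS_\kappa(K)$, where $\kappa$ is the number of zeros of
$u_0$. If $\xi$ is an extremal polynomial row, then $\xi\wh f=\xi u/u_0$ has
$\kappa$ poles and no zeros. By Lemma \ref{lem:count}, $\kappa=\nu$.

(II) The entries of an extremal polynomial row $\xi$ have no common zero in
$\overline\DD$. Dividing by their greatest common divisor, we may assume that
they are coprime. Then $\xi$ is the first row of a polynomial matrix $V$ with
$\det V=1$. Put $W=V^{-1}$ and $K'=\{(t,T_{V(t)}[z]):(t,z)\in K\}$. The set $K'$
is admissible, since $\CC$-convexity is projectively invariant.

Let $f\in\cS_\kappa(K)$ have denominator $\beta$. The column $V\beta\wh f$ is
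holomorphic and has no zeros in $\DD$. By Lemma \ref{lem:count}, its first entry
has $\kappa-\nu$ zeros and is bounded away from zero near $\TT$. Hence
$T_V[f]\in\cS_{\kappa-\nu}(K')$. The first row of $W$ takes the value
$1/(\xi\wh z)$ at the point $T_V[z]$, so it separates $K'$ with winding number
$\nu$. The same count shows that $T_W$ maps $\cS_{\kappa-\nu}(K')$ into
$\cS_\kappa(K)$. Finally, $\cS_0(K')\neq\emptyset$ by (I), and so $\nu(K')=0$.
\qed

\begin{remark}
Regard the members of $\cS_\kappa(K)$ as plants with frequency templates $K_t$.
By Lemma \ref{lem:count}, a separating polynomial row with winding number
$-\kappa$ is a controller that stabilizes all of them. By Theorem \ref{thm:1},
such a row exists if and only if the templates contain no plant with fewer than
$\kappa$ poles. For balls this goes back to Glover \cite{Gl}.
\end{remark}

\begin{example}
Connectedness of the fibers cannot be dropped. Let $K$ consist of the three
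curves $z=\eps/t+j$, $j=0,1,2$. It has no holomorphic selection. Suppose that
$[a\ \ b]$ has negative winding number on each curve. Then the polynomials
$A_j=\lam a+\eps b+j\lam b$ have no zeros in $\overline\DD$. The function
$A_1/A_0$ omits $0$ and $1/2$, and at the origin it has value $1$ and derivative
$1/\eps$. For small $\eps>0$ this contradicts Landau's theorem.
\end{example}

\section{Singular problems and best approximation}

\subsection{Proof of Theorem \ref{thm:2}}\label{sub:thm2}
Put $\Omega=\{\rho<0\}$. By a {\it tube} we mean a set
$\{(t,z):|z-\varphi(t)|<\delta\}$ whose closure lies in $\Omega$, where $\varphi$
is a Laurent polynomial. Lemma \ref{lem:section}, applied to the sets $K^\sigma$
with $\sigma<0$, shows that every point of $\Omega$ lies on the axis of a tube.
An axis is a selection of some $K^\sigma$ with $\sigma<0$, and so
$\kappa_1<\infty$. Since $\nu(K^\sigma)$ is nonincreasing, $\kappa_0\le\kappa_1$
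and $\nu(K^\sigma)=\kappa_1$ for all $\sigma<0$ close to $0$.

(I) By Theorem \ref{thm:1} there is a function $f\in\cS_{\kappa_1}(K^\sigma)$
with $\sigma<0$. Perturbations of $f$ that are uniformly small on $\TT$ have
boundary values in $K^0$. Translate the principal parts of $f$ slightly and add
$\kappa-\kappa_1$ simple poles with small residues.

(II) Choose $\sigma_j\uparrow0$ and polynomial rows $\eta_j$ that separate
$K^{\sigma_j}$ with winding number $-\kappa_1$. Fix a tube and an integer $N\ge0$
such that $\lam^N\varphi$ is a polynomial. For large $j$ the tube lies in
$K^{\sigma_j}$. Then $\lam^N\eta_j\wh\varphi$ has $N-\kappa_1$ zeros in $\DD$ and
none on $\TT$. Dividing $\eta_j$ by the outer factor of this polynomial, we obtain
a row $\xi_j=[a_j\ \ g_j]$ for which $\lam^N\xi_j\wh\varphi$ is a Blaschke
product of degree $N-\kappa_1$.

Since $\xi_j$ does not vanish on the tube, $|g_j|\le1/\delta$. Hence the rows
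$\xi_j$ are uniformly bounded. A subsequence converges locally uniformly in $\DD$
to a row $\xi\in H^\infty$. The limit $\lam^N\xi\wh\varphi$ is a finite Blaschke
product, possibly a unimodular constant. Thus
\begin{equation}\label{eq:tube}
|\xi(\lam)\wh z|\ge|\xi(\lam)\wh\varphi(\lam)|-\frac{|z-\varphi(\lam)|}{\delta}
\quad\text{and}\quad\lim_{|\lam|\to1}|\xi(\lam)\wh\varphi(\lam)|=1 .
\end{equation}

We claim that
\begin{equation}\label{eq:incidence}
\xi\wh f\equiv0\quad\text{for every } f\in\cS_\kappa(K^0)\text{ with }
\kappa<\kappa_1 .
\end{equation}
Let $\beta$ be a denominator of $f$ and let $\gamma$ be a denominator of
$X(\lam,f(\lam))$. Put $d=\deg\gamma$. By (B2) and compactness, if $\eps_j$ tends
to $0$ slowly enough, then $f_j=f+\eps_jX(\cdot,f)$ is a selection of
$K^{\sigma_j}$ for large $j$. By Lemma \ref{lem:count}, the holomorphic function
$\gamma\beta\xi_j\wh f_j$ has exactly $d+\kappa-\kappa_1<d$ zeros in $\DD$. These
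functions converge locally uniformly to $\gamma\cdot\beta\xi\wh f$, which is
divisible by $\gamma$. By Hurwitz's theorem the limit vanishes identically. This
proves \eqref{eq:incidence}.

Given $(t_0,z_0)\in\Omega$, choose the tube so that $\varphi(t_0)=z_0$. Formulas
\eqref{eq:tube} and \eqref{eq:incidence} show that $z_0$ is not a cluster value
of $f$ at $t_0$. This proves (II).

(III) Cover $\Omega$ by countably many tubes and use a diagonal subsequence for
all of them. The limit rows are proportional to each other, since each $\xi_j$ is
a scalar multiple of $\eta_j$. Let $f$ and $f'$ be selections with fewer than
$\kappa_1$ poles. For almost every $t$, the boundary values of the limit rows
define one and the same hyperplane. It contains $f(t)$ and $f'(t)$ by
\eqref{eq:incidence}, and it misses $\Omega_t$ by \eqref{eq:tube}. Hence $f=f'$
by (B3). The description of the attainable $\kappa$ now follows from (I) and
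Theorem \ref{thm:1}. \qed

\begin{lem}\label{lem:B2}
Let {\rm(B1)} hold. Then {\rm(B2)} holds in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $\rho(t,\cdot)$ is convex for every $t$.
\item[\rm(ii)] $p=1$, and the gradient $n=2\partial\rho/\partial\bar z$ is
jointly continuous and does not vanish where $\rho=0$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (i) take $X=\varphi(\lam)-z$, where $\varphi$ is the axis of a tube.

In case (ii) it suffices, by compactness, to achieve
$\operatorname{Re}(X\bar n)<0$ on $\{\rho=0\}$. Each $K^0_t$ is a closed Jordan
domain with $C^1$ boundary. On this boundary $n=(z-z_0)e^h$, where $z_0$ is an
interior point and $h$ is continuous. By Walsh's theorem there is a polynomial
$Q$ with $|\operatorname{Im}(Q-h)|<1$ on the boundary. A Taylor polynomial of
$-(z-z_0)e^Q$ then satisfies the inequality for this $t$, and hence for all
nearby $t$. Combine these polynomials by a partition of unity on $\TT$, and
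approximate the coefficients by Laurent polynomials.
\end{proof}

\subsection{Best meromorphic approximation}
For a continuous real function $G$ on $\TT\times\CC^p$ put
\[
s_\kappa=\inf\Bigl\{\operatorname*{ess\,sup}_{t\in\TT}G(t,f(t)):\
f\in H^{p\times1}_{\kappa,\infty}\Bigr\}.
\]

\begin{corollary}\label{cor:AAK}
Let $\rho=G-s_\kappa$ satisfy {\rm(B2)}, and let $K^\sigma$ be admissible for all
$\sigma$ near $0$. Then the infimum is attained, and every minimizer satisfies
$G(t,f(t))=s_\kappa$ a.e. If {\rm(B3)} holds, in particular if $p=1$, then the
minimizer is unique.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:1}, $\nu(K^\sigma)\le\kappa$ for $\sigma>0$ and
$\nu(K^\sigma)>\kappa$ for $\sigma<0$. A row that separates $K^0$ also separates
$K^\sigma$ for small $\sigma>0$, with the same winding number. Hence
$\kappa_0\le\kappa<\kappa_1$, and Theorems \ref{thm:1} and \ref{thm:2} apply.
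\end{proof}

For example, let $G(t,z)=\|z-\varphi(t)\|$, where $\varphi$ is continuous and
$\|\cdot\|$ is any complex norm on $\CC^p$, with dual norm $\|\cdot\|_*$. If
$s_\kappa>0$, then the corollary applies, and Theorem \ref{thm:1} reads
\[
s_\kappa=\sup\ \min_{t\in\TT}\frac{|a(t)+g(t)\varphi(t)|}{\|g(t)\|_*}.
\]
The supremum is taken over the polynomial rows $[a\ \ g]$ for which $a+g\varphi$
has no zeros on $\TT$ and has winding number less than $-\kappa$.

\subsection{The Takagi--Nudelman problem}
Let $E\subset\CC$ be a closed Jordan domain with $C^1$ boundary. Given distinct
points $\alpha_1,\dots,\alpha_n\in\DD$ and arbitrary $w_1,\dots,w_n\in\CC$, we
look for functions $s\in\cS_\kappa(\TT\times E)$ that are holomorphic at the
points $\alpha_j$ and satisfy $s(\alpha_j)=w_j$. Let $k$ be the Lagrange
polynomial of these data, let $b$ be the Blaschke product with zeros $\alpha_j$,
and let $\rho_E$ be a $C^1$ defining function of $E$. Define $\kappa_0$ and
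$\kappa_1$ by means of $\rho(t,z)=\rho_E(k(t)+b(t)z)$.

\begin{corollary}\label{cor:TN}
This problem is solvable for every $\kappa\ge\kappa_1$. It has at most one
solution with fewer than $\kappa_1$ poles. Such a solution has $\kappa_0$ poles
and boundary values in $\partial E$. It exists if and only if $\kappa_0<\kappa_1$
and the unique member of $\cS_{\kappa_0}(K^0)$ has no poles at the points
$\alpha_j$.
\end{corollary}
\begin{proof}
The formula $s=k+bf$ matches the solutions with the selections $f$ of $K^0$ that
are holomorphic at the points $\alpha_j$, and it preserves the number of poles.
The sets $\{\rho_E\le\sigma\}$ are closed Jordan domains for small $\sigma\le0$.
Hence Lemma \ref{lem:B2} and Theorem \ref{thm:2} apply.
\end{proof}

\section{Matrix valued functions}

\subsection{Norms with rank one extreme points}
Let $N(M)=\max_{Z\in E}|\tr MZ|$ be the dual norm on $\CC^{q\times p}$. For
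continuous invertible weights $A$ and $B$, put
\[
\cB(A,B)=\Bigl\{h\in H^1_0:\ \int N(BhA)\le1\Bigr\}.
\]
This convex set is compact in the weak$^*$ topology defined by the functionals
$\int\tr h\varphi$ with continuous $\varphi$. Weak$^*$ convergence implies
pointwise convergence in $\DD$, so the functions of rank at most one form a
compact subset. We say that $N$ has {\it property} (R) if, for all $A$, $B$ and
$\varphi$, the maximum of $|\int\tr h\varphi|$ on $\cB(A,B)$ is attained on this
subset. By Milman's theorem, (R) implies that every extreme point of $\cB(A,B)$
has rank one.

A {\it block} is the span of the matrices $y\alpha$, where the column $y$ and the
row $\alpha$ run through given two dimensional subspaces. If $N(M)=1$, then
$\Phi(M)$ denotes the smallest face of the unit ball of $N$ that contains $M$.

\begin{lem}\label{lem:R}
Let $N$ have property {\rm(R)}. Then:
\begin{enumerate}
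\item[\rm(i)] The restriction of $N$ to each block has property {\rm(R)}.
\item[\rm(ii)] The extreme points of the unit ball of $N$ have rank one.
\item[\rm(iii)] If $p=q=2$, $N(M)=1$ and $M$ is invertible, then $\Phi(M)$ spans
$\CC^{2\times2}$ over $\CC$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) After a constant change of bases, the block is the upper left $2\times2$
corner. Extend the given $2\times2$ weights by identity matrices and $\varphi$ by
zeros. Let $D_j=\operatorname{diag}(I_2,t^jI)$, of size $p$ or $q$ as needed.
Apply (R) to the weights $D_jA$, $BD_j$ and the function $D_j\varphi D_j$. It
shows that the maximum on $\cB(A,B)\cap D_jH^1_0D_j$ is attained at some $h_j$ of
rank at most one. Any weak$^*$ limit point of the $h_j$ has rank at most one, is
supported in the corner, and is a maximizer there.

(ii) Let $N(M)=1$ and $BMA\equiv M$. Suppose that $tM=(h+h')/2$ with
$h,h'\in\cB(A,B)$. Then $N(BhA)+N(Bh'A)=2$ a.e., and therefore
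\begin{equation}\label{eq:cone}
t^{-1}B(t)h(t)A(t)\in[0,\infty)\cdot\Phi(M)\quad\text{a.e. on }\TT.
\end{equation}
Suppose also that $h=twM$ with a scalar $w\in H^1$. A functional that norms $M$
equals $1$ on $\Phi(M)$, so \eqref{eq:cone} gives $w\ge0$. Hence $w$ is constant,
and the norm bounds on $h$ and $h'$ give $w=1$. Consequently, if \eqref{eq:cone}
forces $h$ to be a scalar multiple of $M$, then $tM$ is extreme in $\cB(A,B)$,
and $M$ has rank one. This is the case when $\Phi(M)=\{M\}$, $A=I$ and $B=I$.

(iii) Suppose that the complex span $\Sigma$ of $\Phi(M)M^{-1}$ is a proper
subspace. The only proper subspace of $\CC^{2\times 2}$ that contains $I$ and is
invariant under similarities is $\CC I$. Hence
$\bigcap_jB_j^{-1}\Sigma B_j=\CC I$ for finitely many invertible matrices $B_j$.
Choose a continuous invertible $B$ that takes each value $B_j$ on some arc, and
put $A=M^{-1}B^{-1}M$. By \eqref{eq:cone}, $hM^{-1}$ lies in
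$B_j^{-1}\Sigma B_j$ on an arc. By the uniqueness theorem for $H^1$, it does so
almost everywhere. Thus $h$ is a scalar multiple of $M$, and the argument in (ii)
contradicts the invertibility of $M$.
\end{proof}

\begin{lem}\label{lem:22}
If $p=q=2$ and $N$ has property {\rm(R)}, then {\rm(b)} of Theorem \ref{thm:3}
holds.
\end{lem}
\begin{proof}
1) Let $M$ be invertible with $N(M)=1$. By Lemma \ref{lem:R}, $M$ lies in the
relative interior of a face of real dimension at least $3$. Therefore $M$ is not
an extreme point of the unit ball of any complex hyperplane
$T\subset\CC^{2\times2}$ through $0$. In other words, all extreme points of such
a ball have rank one.

Given $y\ne0$, choose a nonzero row $\eta$ and a nonzero column $v$ with
$\eta y=0$ and $\eta Mv=0$. Take $T=\{R:\eta Rv=0\}$. Then $M$ is a convex
combination of rank one matrices $R$ of norm one, each with $\eta R=0$ or $Rv=0$.
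Since $Mv\ne0$, one of them satisfies $\eta R=0$, that is, $R=y\alpha$.

Let $Z\in E$ and $\tr MZ=1$. Then $\alpha Zy=1$, so $Zy\ne0$. If $Z'\in E$ and
$Z'y=\mu Zy$, then $|\mu|=|\alpha Z'y|\le1$. Since $y$ was arbitrary, every
$Z\in E$ that norms an invertible matrix belongs to
\[
\cU=\{Z\in E:\ Z\text{ is invertible and }\sigma(Z^{-1}Z')\subset\overline\DD
\text{ for all }Z'\in E\}.
\]

2) On $\cU$ the function $|\det|$ equals its maximum over $E$. After scaling, this
maximum is $1$. Hence $\cU$ is compact, and $\cU=\TT\cdot\cU_1$, where
$\cU_1=\{Z\in\cU:\det Z=1\}$. Since invertible matrices are dense,
\begin{equation}\label{eq:U}
N(M)=\max_{Z\in\cU_1}|\tr MZ|\ \text{ for all }M,\qquad E=\conv\cU .
\end{equation}

The form $\langle Z,Z'\rangle=\frac12\tr((\adj Z)Z')$ is symmetric, bilinear and
nondegenerate, and $\langle Z,Z\rangle=\det Z$. It is real on $\cU_1$, because
for $Z,Z'\in\cU_1$ the eigenvalues of $Z^{-1}Z'$ lie in $\overline\DD$ and have
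product $1$. By \eqref{eq:U}, $\cU_1$ contains a basis of $\CC^{2\times2}$. The
Gram matrix of this basis is real and invertible, so all of $\cU_1$ lies in its
real span $\mathcal H$. Thus $C=\conv\cU_1$ is a symmetric convex body in
$\mathcal H$.

3) Let $V\in\mathcal H$ and $\det V\ne0$. By \eqref{eq:U}, each maximizer of
$\langle V,\cdot\rangle$ on $C$ norms $\adj V$. It therefore lies in
$\cU\cap\mathcal H$ and has determinant $\pm1$. The maximizers form a convex set
that meets $\cU_1$, so they all have determinant $1$.

Suppose that $\det$ has a negative minimum on $C$, attained at $V$. Then $V$
maximizes $\langle-V,\cdot\rangle$ on $C$, and so $\det V=1$, a contradiction.
Hence the form is positive definite on $\mathcal H$, and $C$ lies in its unit
ball. A boundary point $V$ of $C$ that is nearest to $0$ maximizes
$\langle V,\cdot\rangle$ on $C$, and so $\det V=1$. Thus $C$ is the whole unit
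ball of $\mathcal H$.

The form is also positive definite on the real span of $SU(2)$, with unit sphere
$SU(2)$. An isometry of this span onto $\mathcal H$ extends to a complex linear
map that preserves the determinant. By the theorem of Frobenius, this map is
$Z\mapsto A_1ZB_1$ or $Z\mapsto A_1Z^TB_1$. By \eqref{eq:U}, it carries
$\conv U(2)$, which is the unit ball of the operator norm, onto $E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}\label{sub:thm3}
The inequality $\ge$ in \eqref{eq:pick} always holds, since
$\kappa(K)\ge\kappa(K')$ when $K\subseteq K'$.

{\it Sufficiency.} In case (b), $K$ is itself a matrix ball. In case (a) we may
assume, by transposition, that $q=1$. Then $K$ is admissible and
$\kappa(K)<\infty$. By Theorem \ref{thm:1}, some polynomial row $[a\ \ g]$
separates $K$ with winding number $-\kappa(K)$. The continuous function
$r(t)=\max_{z\in K_t}|g(t)(z-\varphi(t))|$ satisfies $r+\eps<|a+g\varphi|$ for
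some $\eps>0$. For small $\delta>0$ the ellipsoids
\[
K'_t=\Bigl\{z:\ \frac{|g(t)(z-\varphi(t))|^2}{(r(t)+\eps)^2}
+\delta|z-\varphi(t)|^2\le1\Bigr\}
\]
form a matrix ball that contains $K$. The same row separates $K'$, and so
$\nu_-(P(K'))=\kappa(K')\ge\kappa(K)$.

{\it Necessity.} Let $p,q\ge2$ and let \eqref{eq:pick} hold. We first verify (R).
If (R) fails, there are $A$, $B$ and $\varphi$ such that $|\int\tr h\varphi|$ is
less than $1$ for all $h\in\cB(A,B)$ of rank at most one, but exceeds $1$ for some
$h_0\in\cB(A,B)$. The set $K$ in \eqref{eq:ball} then has no holomorphic selection
$s$, since $\int\tr h_0s=0$ would give $|\int\tr h_0\varphi|\le1$.

By \eqref{eq:pick}, there is a matrix ball $K'\supseteq K$, with data $\varphi'$,
$A'$, $B'$, whose Hankel operator has norm greater than $1$. Thus there are a
column $y\in H^2$ and a row $\alpha\in H^2_0$ with
\[
\Bigl|\int\alpha\varphi'y\Bigr|>\|\alpha A'\|_{L^2}\,\|B'y\|_{L^2}.
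\]
Put $h=y\alpha$. Then $\int\tr hs\ne0$ for every measurable $s$ with
$s(t)\in K'_t$. This applies to $s=\varphi+AZB$ with any measurable $Z$ taking
values in $E$. The integrals $\int\tr(BhAZ)$ fill a disc about $0$ of radius
$\int N(BhA)$. Hence $|\int\tr h\varphi|\ge\int N(BhA)>0$, contrary to the choice
of $\varphi$. This proves (R).

By Lemmas \ref{lem:R} and \ref{lem:22}, on each block $N(y\alpha)$ is the product
of a Euclidean norm of $y$ and a Euclidean norm of $\alpha$. Fix $y_0$ and
$\alpha_0$ with $N(y_0\alpha_0)=1$. The matrices $y\alpha$ and $y_0\alpha_0$
always lie in a common block, so
\[
N(y\alpha)=N(y\alpha_0)\,N(y_0\alpha).
\]
Each factor satisfies the parallelogram law. Hence
$N(y\alpha)=|B_0^{-1}y|\,|\alpha A_0^{-1}|$ for some invertible $A_0$ and $B_0$.
By (ii) of Lemma \ref{lem:R},
\[
\|Z\|=\sup_{y\ne0,\ \alpha\ne0}\frac{|\alpha Zy|}{N(y\alpha)}=\|A_0ZB_0\|_{op},
\]
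which is (b). \qed

\end{document}
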